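\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\bw}{{\bar w}}
\newcommand{\bd}{\bar\partial}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\nvec}[1]{\boldsymbol{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf\mathversion{bold}
Constant mean curvature surfaces in $AdS_3$\\ with only null boundaries}

\vskip 4ex
{\bf Abstract}
\end{center}

For every odd genus $g$ and every value of the mean curvature, we construct explicit $g$-soliton surfaces in $AdS_3$ that have no non-null boundary curve. Generically, infinity of the world-sheet is mapped to a closed chain of $2g+4$ null segments. Such solitons were previously thought to exist only for $g=1$. We show that they do not exist for even $g\ge2$. For $g\ge3$ the world-sheet has one puncture, where the surface continues analytically through a null geodesic. Punctures cannot be avoided: a finite-gap surface that is regular on the whole plane has genus at most one, whatever its spectral curve. We also give doubly periodic solutions of genus three whose only singular points are such punctures.

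\vskip 2ex

\section{Introduction}

Space-like minimal surfaces in anti-de Sitter space that end on null segments describe gluon scattering at strong coupling \cite{AM07}. Very few of them are known in closed form, the basic example being the four-cusp solution \cite{Kru,AM07}. In $AdS_3$, surfaces with more cusps correspond to polynomial Hopf differentials \cite{AM09,Tam} and are usually studied without an explicit formula for the surface.

When the Hopf differential is constant, explicit formulas are available. Extending the work of Bobenko \cite{Bob}, Sakai and Satoh constructed finite-gap constant mean curvature surfaces of arbitrary genus $g$ in $AdS_3$ \cite{SS}, and asked which of them have only null boundaries. At $g=1$ the soliton limit gives their earlier surface with six null segments \cite{SS09}. For $g\ge2$ they concluded that the soliton limit always has additional non-null boundaries, which come from the zeros of a theta function. Dressing of the four-cusp solution was likewise found to produce non-null boundaries \cite{JKSV}. Later constructions, by theta functions \cite{IK} or by loop groups \cite{BHS}, use boundaries at finite points of the world-sheet to describe Wilson loops. To our knowledge, the four-cusp and six-segment surfaces have remained the only finite-gap surfaces known to end on a finite chain of null segments, and no general result has restricted the genus.

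The argument for $g\ge2$ leaves one possibility open. The theta function may vanish at an isolated point without changing sign. We will see that such a point does not produce a boundary curve. It opens up into a null geodesic in the interior of $AdS_3$. Starting from this observation, we prove the following for every value of the mean curvature.
\begin{enumerate}
\item[(A)] A $g$-soliton surface of \cite{SS}, $g\ge1$, with no non-null boundary exists if and only if $g$ is odd. For odd $g$ the nodes of the spectral curve may be any $g$ distinct points of the unit circle, and the surface is given by (\ref{main}). Generically it ends on $2g+4$ null segments.
\item[(B)] A finite-gap surface that is regular on the whole plane has $g\le1$. The spectral curve may be singular and may have branch points on the unit circle. The theta-function surfaces of \cite{SS} have a non-null boundary for all values of their parameter $\nvec D$ when $g=2$, and for almost all values when $g\ge3$.
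\item[(C)] There are doubly periodic solutions with smooth spectral curves of genus three for which no curve of the world-sheet is mapped to the boundary.
\end{enumerate}
By (A), the conclusion of \cite{SS} holds for even genus and fails for every odd $g\ge3$. Like the six-segment surface, the new surfaces contain curves on which the induced metric degenerates. Maximal surfaces containing null lines are known in Minkowski space \cite{AUY}. A classification problem of a similar kind for the elliptic sine-Gordon equation, where the solutions are smooth, was solved in \cite{LW}.

In section~2 we put the linear problem in a form that stays regular where the metric degenerates. In section~3 we determine what the surface does at a zero of the theta function. Statements (A), (B) and (C) are proved in sections 4, 5 and 6, and section~7 lists what remains open.

\section{Scalar linear problem for constant mean curvature surfaces}

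We identify $\bbR^{2,2}$ with the real $2\times2$ matrices, with $Y\cdot Y=-\det Y$. Then $AdS_3$ is the set $\det Y=1$. Its boundary consists of the rank-one matrices $u\otimes v$ up to a positive factor. A boundary curve is null where one of $[u],[v]\in\bbR P^1$ is stationary.

Our coordinate $w$ is half of that in \cite{SS}, so the Gauss equation reads $\hat\varphi_{w\bw}=4\sinh\hat\varphi$. We put $e^{\hat\varphi}=f^2$ and allow the real function $f$ to change sign. The equation becomes
\begin{equation}\label{E}
ff_{w\bw}-f_wf_\bw=f^4-1,
\end{equation}
and is invariant under $f\to1/f$. We call a point \emph{regular} if $f$ is real analytic there. At a regular zero of $f$ we have $|f_w|=1$. The $w$-derivative of (\ref{E}) is $f_{ww}f_\bw=f(f_{ww\bw}-4f^2f_w)$. Hence
\begin{equation}
T:=f_{ww}/f
\end{equation}
is analytic at all regular points and satisfies $T_\bw=4ff_w$. This is the compatibility condition of
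\begin{equation}\label{Lax}
\psi_{ww}=(T+\lambda)\psi,\qquad
\lambda\psi_\bw=f^2\psi_w-ff_w\psi .
\end{equation}
The function $\psi$ is the second component of the Baker--Akhiezer function of \cite{SS}, whose $\lambda$ has the opposite sign. We write $W$ for Wronskians with respect to $w$. The Wronskian of two solutions of (\ref{Lax}) is constant.

With $\tpsi:=f\psi_w-f_w\psi$, equations (\ref{E}) and (\ref{Lax}) give the equivalent system
\begin{equation}\label{first}
\Bigl(\frac{\psi}{f}\Bigr)_w=\frac{\tpsi}{f^2},\quad
\tpsi_w=\lambda f\psi,\quad
\psi_\bw=\frac{f\tpsi}{\lambda},\quad
\Bigl(\frac{\tpsi}{f}\Bigr)_\bw=\frac{\psi}{f^2}.
\end{equation}
Two symmetries can be read off. First, the system is invariant under
\begin{equation}\label{dual}
(f,\psi,\tpsi)\to(1/f,\ \tpsi/f,\ \lambda\psi/f).
\end{equation}
Second, $\psi^*:=\overline{\tpsi}$ is a solution at $1/\bar\lambda$, and $\psi^{**}=\psi$. For $|\lambda|=1$ we call $\psi$ \emph{real} if $\psi^*=\psi$.

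Take distinct $\lambda,\lambda'$ on the unit circle. Let $\psi=(\psi_1,\psi_2)$ and $\psi'=(\psi_1',\psi_2')$ be real bases of solutions at these values. Their Wronskians are imaginary, and we normalize both to $i$. Put
\begin{equation}\label{Y}
Y_{ab}=iW(\psi_a,\psi_b')=\frac if(\psi_a\tpsi_b'-\tpsi_a\psi_b'),\qquad
N_{ab}=\frac if(\psi_a\tpsi_b'+\tpsi_a\psi_b').
\end{equation}
Then $Y$ is real, $\det Y=1$, and
\begin{equation}\label{Yw}
Y_w=i(\lambda'-\lambda)\,\psi\otimes\psi' .
\end{equation}
Since $(u\otimes u')\cdot(v\otimes v')=-\frac12\det(u,v)\det(u',v')$, the vector $Y_w$ is null and $N$ is the imaginary unit normal used in \cite{SS}. From (\ref{first}) we find
\begin{gather}
Y_w\cdot Y_\bw=\tfrac12|\lambda-\lambda'|^2f^2,\qquad
Y_{ww}\cdot N=\lambda'-\lambda,\\
Y_{w\bw}=(Y_w\cdot Y_\bw)(Y+iHN),\qquad
iH=\frac{\lambda+\lambda'}{\lambda-\lambda'} .
\end{gather}
Thus $Y$ is the surface of constant mean curvature $H$ associated with $f$, and it is analytic at every regular point. All real $H$ occur, and $\lambda'=-\lambda$ gives string solutions. We may also use complex bases, provided the resulting matrix is real with determinant one. This changes $Y$ by an element of ${\rm O}(2,2)$.

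We define finite-gap solutions by a scalar form of the polynomial Killing fields of \cite{PS}. A product $\chi$ of two solutions of (\ref{Lax}) satisfies
\begin{equation}\label{chi}
\chi_{www}=4(T+\lambda)\chi_w+2T_w\chi,\qquad
\lambda\chi_\bw=f^2\chi_w-2ff_w\chi .
\end{equation}
For $\lambda\ne0$ every solution of (\ref{chi}) is such a product, because it is fixed by $\chi,\chi_w,\chi_{ww}$ at one point. We call $f$ \emph{finite-gap} if (\ref{chi}) has a solution
\begin{equation}
\chi=\lambda^g+\chi_1\lambda^{g-1}+\dots+\chi_g .
\end{equation}
The least such $g$ is the \emph{genus}. The leading coefficient of any polynomial solution is constant. Every polynomial solution is therefore the minimal one times a polynomial in $\lambda$ with constant coefficients.

The spectral curve is $\mu^2=P(\lambda)$, where
\begin{equation}\label{P}
P=(T+\lambda)\chi^2+\tfrac14\chi_w^2-\tfrac12\chi\chi_{ww}.
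\end{equation}
This is a quarter of the squared Wronskian of the two factors of $\chi$, so it does not depend on $w,\bw$. If $P$ has simple roots, $\chi$ is minimal. Equation (\ref{P}) expresses the $\chi_j$ recursively as differential polynomials in $T$, starting with $\chi_1=-T/2+{\rm const}$. They are thus single-valued and analytic on the regular set. For the solutions of \cite{SS}, $\chi$ is the product of the Baker--Akhiezer functions on the two sheets, with its $g$ poles cleared.

\section{Zeros of the tau function and boundaries of the surface}

In this section $f=\sigma/\tau$ is a finite-gap solution, where $\sigma$ and $\tau$ are real-valued, real analytic on the whole plane, and satisfy
\begin{equation}\label{tau}
\partial\bd\log\tau=c-f^2,\quad
\partial\bd\log\sigma=c-f^{-2},\quad
T=c'-2\partial^2\log\tau
\end{equation}
with constants $c,c'$. For the solutions of \cite{SS} one has $\tau=\theta(\nvec X+\nvec\Delta)$ and $\sigma=\theta(\nvec X)$. The first two relations are then a degenerate Fay identity, and the third is the Its--Matveev formula \cite{Mum,BBEIM}. In sections 4 and 6 we verify (\ref{tau}) directly. With ${\cal B}(p):=pp_{w\bw}-p_wp_\bw$, the first two relations read
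\begin{equation}\label{bil}
{\cal B}(\tau)=c\tau^2-\sigma^2,\qquad {\cal B}(\sigma)=c\sigma^2-\tau^2 .
\end{equation}

Suppose first that $\tau$ changes sign. It then vanishes along an analytic arc, to some order $m$ at generic points of the arc. By (\ref{bil}), $\sigma$ vanishes there to order $m-1$, so $h=1/f$ is regular and has a simple zero. Let $\psi,\psi'$ be bases of solutions for $h$. By (\ref{dual}) and (\ref{Y}), the surface of $f$ satisfies
\begin{equation}
hY\ \propto\ \lambda'\tpsi\otimes\psi'-\lambda\psi\otimes\tpsi'
\ \to\ (\lambda-\lambda')h_w\,\psi\otimes\psi'
\end{equation}
as the arc is approached. On the arc $\psi_\bw=\psi'_\bw=0$ and the Wronskians are nonzero, so neither $[\psi]$ nor $[\psi']$ is stationary. The arc is thus mapped to a non-null boundary curve.

Suppose next that $\tau(0)=0$ and that $\tau$ does not change sign near $0$. Let $\tau_0,\sigma_0$ be the lowest homogeneous parts of $\tau,\sigma$, of degrees $a,b$. Then $a=2m$ with $m\ge1$. By factorizing into linear forms, one sees that a real homogeneous polynomial with ${\cal B}(p)=0$ is a multiple of a power of $w\bw$.

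The first equation in (\ref{bil}) gives $b\ge a-1$. If $b\le a$, the second gives ${\cal B}(\sigma_0)=0$, so $b$ is even. Hence $b\ge a$, and the first equation now gives ${\cal B}(\tau_0)=0$. Therefore
\begin{equation}\label{loc}
\tau=C|w|^{2m}\bigl(1+O(|w|)\bigr),\qquad T=\frac{2m}{w^2}+O(|w|^{-1}),
\end{equation}
and the zero is isolated. If $b=a$, then $\sigma_0/\tau_0$ is a nonzero constant and $f_{ww}=O(|w|^{-1})$, which contradicts $f_{ww}=Tf$. So $b>a$, which gives $f=O(|w|)$ and $f_w=O(1)$.

We insert these bounds in (\ref{Lax}) and in its consequence $\psi_{w\bw}=f^2\psi+\lambda^{-1}f_w\tpsi$. The vector $\Phi=(\psi,w\psi_w)^{\rm T}$ then obeys
\begin{equation}
d\Phi=\left[\begin{pmatrix}0&1\\2m&1\end{pmatrix}\frac{dw}{w}+O(|dw|)\right]\Phi .
\end{equation}
The constant matrix has eigenvalues $-n$ and $n+1$, where $n(n+1)=2m$ and $n\ge1$. Along a ray the error term is integrable in $\log|w|$. By Levinson's theorem \cite{CL}, there is a basis asymptotic to the unperturbed eigensolutions,
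\begin{equation}\label{asym}
\psi_1\simeq C_1w^{-n},\qquad \psi_2\simeq C_2w^{n+1}.
\end{equation}
Integration along small circles extends this to all directions.

The small solution $\psi_2$ is unique up to scale, so it is an eigenvector of the monodromy, with eigenvalue $e^{2\pi in}$. For $|\lambda|=1$ we have $\psi_2^*=O(|w|^{n+1})$, so the basis can be chosen real. The eigenvalue is then real, and since $n(n+1)$ is an integer, so is $n$. The monodromy is thus unipotent. It fixes $\chi$, so it is trivial when $P(\lambda)\ne0$, and for all $\lambda$ by continuity.

By (\ref{Yw}) and (\ref{asym}), the entries $Y_{12},Y_{21},Y_{22}$ have bounded gradients and so have limits at $w=0$. The remaining entry is
\begin{equation}
Y_{11}={\rm Re}\,(C_3w^{1-2n})+o(|w|^{1-2n}),\qquad C_3\ne0 .
\end{equation}
It takes every real value arbitrarily close to $0$, and $\det Y=1$ forces $Y_{22}\to0$. The limit points of $Y$ at $w=0$ are therefore the points of the null geodesic
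\begin{equation}\label{geo}
\begin{pmatrix}u&Y_{12}(0)\\Y_{21}(0)&0\end{pmatrix},\qquad u\in\bbR,
\end{equation}
together with its two end points. We call such a zero a \emph{null puncture} of order $n$.

If $\tau Y$ is real analytic, as it will be in section~4, the geodesic is not an edge of the surface. Write $w=re^{i\alpha}$ and let $r$ take both signs. By (\ref{loc}), $r^{2m}Y$ is analytic in $(r,\alpha)$. The estimates above then show that $Y_{12},Y_{21},Y_{22}$ and $\Xi:=r^{2n-1}Y_{11}$ are analytic. The zeros of $\Xi(0,\alpha)$ are simple. Near each of them the equation $\Xi=ur^{2n-1}$ has an analytic solution $\alpha(u,r)$. In the coordinates $(u,r)$ the map $Y$ is analytic across $r=0$, and it sends that line to (\ref{geo}).

We have shown the following. \emph{If $\tau$ changes sign, the surface has a non-null boundary. If it does not, all its zeros are null punctures, and no curve of the $w$-plane is mapped to the boundary.}

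\section{Soliton surfaces with only null boundaries}

Let $\nu_j=e^{i\theta_j}$, $j=1,\dots,g$, have distinct squares $\lambda_j$. Put $\xi(\nu)=\nu w+\bw/\nu$, $\xi_j=\xi(\nu_j)$ and $\phi_j=e^{-\xi_j}+\gamma_je^{\xi_j}$ with $\gamma_j\ne0$. We write the solitons in Crum's Wronskian form \cite{Crum},
\begin{equation}\label{crum}
\tau=W(\phi_1,\dots,\phi_g),\quad
\sigma=\tau|_{\gamma\to-\gamma},\quad
\psi(\nu)=\frac{W(\phi_1,\dots,\phi_g,e^{\xi(\nu)})}{\tau}.
\end{equation}

For completeness we check that these solve our equations with $\lambda=\nu^2$. We have $\psi=(\nu^g+d_{g-1}\nu^{g-1}+\dots+d_0)e^{\xi(\nu)}$, where $d_{g-1}=-\partial\log\tau$ and $d_0=f\prod_j\nu_j$. Moreover $\psi(-\nu_j)+\gamma_j\psi(\nu_j)=0$. Where $\tau\ne0$, a polynomial of degree less than $g$ times $e^{\xi(\nu)}$ that obeys these $g$ conditions must vanish. Comparing leading terms therefore gives
\begin{equation}
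\psi_{ww}=(\nu^2-2\partial^2\log\tau)\psi,\qquad
\nu^2\psi_\bw=a\psi_w+b\psi,
\end{equation}
with $a=1-\partial\bd\log\tau$ and some function $b$. The Wronskian of $\psi(\mp\nu)$ is an odd polynomial that vanishes at $\pm\nu_j$, so
\begin{equation}\label{wr}
W(\psi(-\nu),\psi(\nu))=2\nu\prod_j(\lambda_j-\nu^2).
\end{equation}
The lowest orders in $\nu$ of the last two identities are
\begin{equation*}
a\,\partial d_0+bd_0=0,\quad
d_0=a(d_0+\partial d_1)+bd_1,\quad
d_0^2+d_0\partial d_1-d_1\partial d_0=\prod_j\lambda_j .
\end{equation*}
They give $a=f^2$ and $b=-ff_w$. The equation for $\psi_{ww}$ at $\nu=0$ gives $T=-2\partial^2\log\tau$. Together with the same relations for $\gamma\to-\gamma$, this proves (\ref{tau}) with $c=1$, and hence (\ref{E}) and (\ref{Lax}). The polynomial $\chi=(-1)^g\psi(\nu)\psi(-\nu)$ has $P=\lambda\prod_j(\lambda-\lambda_j)^2$. It does not vanish identically at any $\lambda_j$, so the genus is $g$.

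Expanding in Vandermonde determinants gives, up to a constant factor,
\begin{equation}\label{hirota}
\tau=e^{-\sum_j\xi_j}\sum_{m\in\{0,1\}^g}\prod_j(s_je^{2\xi_j})^{m_j}\prod_{i<j}A_{ij}^{m_im_j},
\end{equation}
\begin{equation*}
A_{ij}=\Bigl(\frac{\nu_i-\nu_j}{\nu_i+\nu_j}\Bigr)^2<0,\qquad
s_j=\gamma_j\prod_{i\ne j}\frac{\nu_i+\nu_j}{\nu_i-\nu_j}.
\end{equation*}
For real $s_j$ these are the degenerate solutions in section~5 of \cite{SS}.

The lines $\xi_j=0$ cut the plane into $2g$ sectors. Far out in each sector, one term of (\ref{hirota}) dominates. Crossing a half-line of $\xi_j=0$ multiplies its sign by $(-1)^l\,{\rm sign}\,s_j$, where $l$ is the number of other $\xi_i$ that are positive there. On the opposite half-line, $l$ is replaced by $g-1-l$. \emph{For even $g$, $\tau$ therefore changes sign, and the surface has a non-null boundary.} For odd $g$, at most one choice of the signs of the $s_j$ can avoid a sign change.

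Now let $g=2k+1$ and $\gamma_j=(-1)^k$, which makes the $s_j$ real. On solutions of $G_{w\bw}=G$ we write $\partial^{-1}=\bd$, so that $\phi_j\propto\partial^{-k}\cosh\xi_j$. For real solutions $G_j$ of this equation, define
\begin{equation}
[G_1,\dots,G_{2l+1}]:=i^l\det\bigl(\partial^mG_j\bigr)_{-l\le m\le l,\ 1\le j\le2l+1}.
\end{equation}
The bracket is real, because complex conjugation reverses the order of the rows. After a common rescaling, and up to the sign of $f$,
\begin{equation}
\tau=[\cosh\xi_1,\dots,\cosh\xi_g],\qquad
\sigma=[\sinh\xi_1,\dots,\sinh\xi_g].
\end{equation}

Let $\nu=e^{i\theta}$ and $\nu'=e^{i\theta'}$ have distinct squares $\lambda,\lambda'$, both different from all $\lambda_j$. Put $\xi=\xi(\nu)$ and $\xi'=\xi(\nu')$. Jacobi's identity gives
\begin{equation*}
W(\psi(\nu),\psi(\nu'))=W(\phi_1,\dots,\phi_g,e^\xi,e^{\xi'})/W(\phi_1,\dots,\phi_g).
\end{equation*}
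We use the bases $\psi(\pm\nu)$, $\psi(\pm\nu')$ in (\ref{Y}) and fix the normalization by (\ref{wr}). The result is
\begin{equation}\label{main}
\boxed{\;
Y_{\epsilon\epsilon'}=\frac{\kappa_\epsilon}{|K|^{1/2}}\,
\frac{[\sinh\xi_1,\dots,\sinh\xi_g,\,e^{\epsilon\xi},\,e^{\epsilon'\xi'}]}
{[\cosh\xi_1,\dots,\cosh\xi_g]},\qquad \epsilon,\epsilon'=\pm,\;}
\end{equation}
where $K=4^{g+1}\prod_j\sin(\theta_j-\theta)\sin(\theta_j-\theta')$, $\kappa_+=1$ and $\kappa_-={\rm sign}\,K$.

The key fact is that \emph{the denominator of (\ref{main}) has no zero with $w\ne0$}. This is clear for $k=0$. For $k\ge1$ we count nodal lines, in the manner of \cite{Cheng}. Suppose $\tau(w_0)=0$ with $w_0\ne0$. The rows $m$ and $-m$ are complex conjugate, so there is a nonzero real combination
\begin{equation}
G=\sum_jc_j\cosh\xi_j
\end{equation}
with $\partial^mG(w_0)=0$ for $|m|\le k$. Since $G_{w\bw}=G$, all derivatives of order at most $k$ vanish at $w_0$. Since $G$ is even, they also vanish at $-w_0$. The lowest Taylor term of $G$ at a zero is harmonic, so at least $2k+2$ nodal arcs leave each of the points $\pm w_0$. By the maximum principle the nodal set contains no closed curve. Inside a large disc it is therefore a finite forest whose leaves lie on the boundary circle. A forest with two vertices of degree at least $2k+2$ has at least $4k+2$ leaves.

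On the other hand, $G$ is a sum of $2s\le2g$ exponentials $e^{\pm\xi_j}$ with nonzero coefficients. Along a large circle they dominate one after another, in cyclic order. Where one gives way to the next, all others are exponentially smaller. There $G$ has one simple zero if the two coefficients differ in sign, and none otherwise. The sequence of coefficients has period $s$. The number of sign changes in one period is even and at most $s\le2k+1$, hence at most $2k$. So $G$ has at most $4k$ zeros on the circle, which is a contradiction.

At $w=0$ we expand $e^{\xi(\nu)}=\sum_lI_l\nu^l$. Here $I_l=w^l/l!+\cdots$ for $l\ge0$, $I_{-l}=\bar I_l$, and $\partial^mI_l=I_{l-m}$. The Cauchy--Binet formula gives
\begin{equation}
\tau=i^k\sum_L\det(\lambda_j^l)_{l\in L}\,\det(I_{2l-m})_{l\in L,\,|m|\le k},
\end{equation}
where $L$ runs over sets of $g$ integers. Each term vanishes to order at least $2\sum_L|l|-\sum|m|\ge k(k+1)$, with equality only for $L=\{-k,\dots,k\}$. For this set the first factor is a nonzero Vandermonde determinant. The leading part of the second comes from entries with $m$ between $0$ and $2l$, and equals
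\begin{equation*}
\bigl|W\bigl(w,\,w^3/3!,\dots,w^{2k-1}/(2k-1)!\bigr)\bigr|^2\not\equiv0 .
\end{equation*}
Thus $\tau\simeq C|w|^{k(k+1)}$. For $k\ge1$ the origin is a null puncture of order $k$, and the surface continues analytically through a null geodesic.

It remains to find the image of $|w|\to\infty$. We assume the generic condition $\lambda_j^2\ne\lambda\lambda'$ for all $j$. It says that $\xi\ne\pm\xi'$ on the half-lines $\xi_j=0$. Dividing the $j$-th columns in (\ref{main}) by $\cosh\xi_j$ gives
\begin{equation}
Y_{\epsilon\epsilon'}=y_{\epsilon\epsilon'}(t)\,e^{\epsilon\xi+\epsilon'\xi'},\qquad
t_j=\tanh\xi_j,\qquad \det y=1 .
\end{equation}
The numerator and denominator of $y$ are affine in each $t_j$. For large $|w|$ the point $t$ is close to a closed edge path on the cube $[-1,1]^g$, whose vertices correspond to the $2g$ sectors. At these vertices the denominator is a nonzero Vandermonde determinant. Its sign is the same at all of them because $\tau$ has constant sign. It therefore has no zero on the path, and $y$ is bounded. At a vertex,
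\begin{equation}\label{vertex}
y_{\epsilon\epsilon'}=C_{\epsilon\epsilon'}\prod_j(\epsilon\nu-t_j\nu_j)(\epsilon'\nu'-t_j\nu_j)\ne0,
\end{equation}
where $C_{\epsilon\epsilon'}$ does not depend on the vertex.

Let $E_{\epsilon\epsilon'}$ be the matrix units, and follow a large circle. Away from the lines $\xi=0$, $\xi'=0$ and $\xi_j=0$, the entry with $\epsilon\xi>0$ and $\epsilon'\xi'>0$ dominates, and $Y$ is near one of the boundary points $\pm E_{\epsilon\epsilon'}$. At each of the four half-lines $\xi=0$, $\xi'=0$, dominance passes to another entry in the same row or column. This produces four null segments.

Now consider a half-line $\xi_j=0$. For the dominant entry write $\epsilon\nu=e^{i\alpha}\nu_j$ and $\epsilon'\nu'=e^{i\alpha'}\nu_j$. Dominance implies $\sin\alpha\sin\alpha'>0$. By (\ref{vertex}), the values of $y_{\epsilon\epsilon'}$ at $t_j=-1$ and $t_j=1$ have the ratio
\begin{equation*}
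-\cot\tfrac\alpha2\cot\tfrac{\alpha'}2<0 .
\end{equation*}
So $y_{\epsilon\epsilon'}$, which is a M\"obius function of $t_j$, passes through one simple zero. Near this zero $\det y=1$ keeps the two neighbouring entries of $y$ away from zero. Their exponents are $\pm(\epsilon\xi-\epsilon'\xi')$, so exactly one of the corresponding entries of $Y$ is exponentially large. Hence $Y$ stays near the boundary and runs along a null segment from $\pm E_{\epsilon\epsilon'}$ to $\mp E_{\epsilon\epsilon'}$.

There are $2g$ such half-lines. \emph{The images of large circles therefore converge to a closed chain of $2g+4$ null segments.} This completes the proof of (A). For $g=1$ we recover the six segments of \cite{SS09}.

For $g=3$ the solution (\ref{main}) is the only one, up to translations of $w$. Indeed, the sign rule below (\ref{hirota}) allows only the replacement of $\xi_j$ by $x_j=\xi_j+\delta_j$ with real $\delta_j$. Choose the signs of the $\nu_j$ so that $\sum a_j\nu_j=0$ with all $a_j>0$. Then
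\begin{equation}
\tau\Big/\prod_j\cosh x_j\ \propto\ a_1t_2t_3+a_2t_3t_1+a_3t_1t_2,\qquad t_j=\tanh x_j,
\end{equation}
and $x$ ranges over the plane $\sum a_jx_j=\sum a_j\delta_j$. If this plane misses the origin, it contains a point where all $x_j$ have the same sign. It also contains a point with $x_1=0$ and $x_2x_3<0$, so $\tau$ changes sign. If the plane contains the origin, a translation removes the $\delta_j$.

In the symmetric case $\nu_j=e^{2\pi ij/3}$ the solution is, up to sign,
\begin{equation}\label{coth}
1/f=\coth\xi_1+\coth\xi_2+\coth\xi_3 .
\end{equation}
It gives surfaces with ten null segments.

\section{Finite-gap surfaces regular on the whole world-sheet}

We now show that the puncture cannot be avoided. Let $f$ be a finite-gap solution of genus $g$ that is regular on the whole plane, and let $\chi$ be its minimal polynomial. We assume nothing about $P$ and do not use (\ref{tau}). The idea is to read the second equation in (\ref{chi}) as a Beltrami equation. This confines the roots of $\chi$ to the unit disc, which conflicts with the reality condition unless $g\le1$.

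We first show that $|f|\le1$, by the Keller--Osserman argument \cite{Oss}. Where $f\ne0$ we have $\partial\bd\log|f|=f^2-f^{-2}$. At a maximum of $f^2(R^2-|w|^2)^2$ in $|w|\le R$ this gives
\begin{equation*}
f^2-f^{-2}\le R^2/(R^2-|w|^2)^2 .
\end{equation*}
Hence $f(0)^2R^4\le R^4+R^2$. Since $R$ and the origin are arbitrary, $|f|\le1$. If $f$ has no zero, the same bound holds for $1/f$, so $f=\pm1$ and $g=0$. From now on we assume that $f(w_0)=0$ for some $w_0$.

Next we show that the $\chi_j$ are bounded, by a rescaling of Zalcman's type \cite{Zal}. Suppose that
\begin{equation}
\rho=\sum_{j=1}^g\sum_{l=0}^2|\partial^l\chi_j|^{1/(2j+l)}
\end{equation}
is unbounded. Choose $v_n$ with $\rho(v_n)\ge2n$, and let $w_n$ maximize $(1-|w-v_n|)\rho(w)$. Then $\rho_n:=\rho(w_n)\to\infty$, and $\rho\le2\rho_n$ for $|w-w_n|\le n/\rho_n$. We use $z=\rho_n(w-w_n)$ as coordinate, divide $\lambda$ and $T$ by $\rho_n^2$, and divide $\chi_j$ by $\rho_n^{2j}$. The rescaled $\rho$ equals $1$ at $z=0$ and is at most $2$ for $|z|\le n$. The first equation in (\ref{chi}) and the form of (\ref{P}) are unchanged, and $P\to\lambda^{2g+1}$. The right-hand side of the second equation in (\ref{chi}) acquires a factor $\rho_n^{-2}$.

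The functions $T$, $T_z$ and $\partial_z^l\chi_j$ for $l\le3$ are now uniformly bounded. So is $f_z$ on compact sets. To see this, let $\eta$ be a cutoff equal to one near the point in question, which we take as origin. The Cauchy--Pompeiu formula and $f_{zz}=Tf$ give
\begin{equation*}
\pi f_z(0)=\int f\,\bigl[\partial_z(\eta_z/\bar z)-\eta T/\bar z\bigr]\,d^2z ,
\end{equation*}
and $|f|\le1$.

It follows that the $\partial_z^l\chi_j$ with $l\le2$ have locally bounded gradients, and that their $\bar z$-derivatives tend to zero. A subsequence converges locally uniformly to bounded entire functions, that is, to constants. In the limit (\ref{P}) reads $(T+\lambda)\chi^2=\lambda^{2g+1}$, so $\chi=\lambda^g$. This contradicts $\rho(0)=1$. The $\chi_j$ are therefore bounded.

For $|\lambda|>1$ consider the Beltrami equation
\begin{equation}\label{belt}
Z_\bw=\frac{f^2}{\lambda}Z_w .
\end{equation}
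Its coefficient is bounded by $1/|\lambda|<1$. By the Ahlfors--Bers theorem \cite{AB,AIM}, exactly one quasiconformal homeomorphism $Z$ of the plane solves (\ref{belt}) and fixes $0$ and $1$. It is continuous in $(w,\lambda)$ and holomorphic in $\lambda$. As the coefficient is smooth, $Z$ is a smooth diffeomorphism and $Z_w\ne0$.

For large $|\lambda|$, the function $\lambda^{-g}\chi$ is uniformly close to $1$. The form
\begin{equation}
\frac{\lambda^g}{\chi}\Bigl(dw+\frac{f^2}{\lambda}\,d\bw\Bigr)
\end{equation}
is then uniformly close to $dw$, and it is closed by (\ref{chi}). Its primitive is a bi-Lipschitz homeomorphism of the plane that solves (\ref{belt}), so it is an affine function of $Z$. Thus $\chi Z_w$ is constant on the plane for large $|\lambda|$. As a distribution on the plane, $\chi Z_w$ is holomorphic in $\lambda$, so it is constant for every $|\lambda|>1$. Now $\chi(\cdot,\lambda_0)$ never vanishes identically, since otherwise $\chi/(\lambda-\lambda_0)$ would be a solution of lower degree. We conclude that
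\begin{equation}\label{nozero}
\chi(w,\lambda)\ne0\qquad\text{for all $w$ and all }|\lambda|>1 .
\end{equation}

At $w_0$ there is no root on the unit circle either. Suppose $\chi(w_0,\lambda_0)=0$ with $|\lambda_0|=1$, and write $\chi(\cdot,\lambda_0)$ as a product of two nonzero solutions of (\ref{Lax}). A factor that vanishes at $w_0$ has $\psi_w\ne0$ and $\psi_\bw=0$ there. So $w_0$ is an isolated zero of $\chi(\cdot,\lambda_0)$ with positive winding number. Such a zero persists when $\lambda$ moves slightly outside the circle, against (\ref{nozero}). All roots of $\chi(w_0,\cdot)$ thus lie in $|\lambda|<1$.

Finally we use the reality condition. If $\chi=\psi_1\psi_2$, then
\begin{equation}\label{tchi}
\tilde\chi:=\tpsi_1\tpsi_2
=f^2\bigl(\tfrac12\chi_{ww}-(T+\lambda)\chi\bigr)-ff_w\chi_w+f_w^2\chi .
\end{equation}
This is a polynomial with leading term $-f^2\lambda^{g+1}$. It vanishes at $\lambda=0$, where (\ref{chi}) gives $(\chi/f^2)_w=0$. By the symmetry $\psi\to\psi^*$, the polynomial $\lambda^{g+1}\overline{\tilde\chi(1/\bar\lambda)}$ solves (\ref{chi}). It is nonzero and has degree at most $g$, so
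\begin{equation}\label{real}
\lambda^{g+1}\,\overline{\tilde\chi(1/\bar\lambda)}=\kappa\,\chi(\lambda)
\end{equation}
with a constant $\kappa\ne0$. At $w_0$ we have $\tilde\chi=f_w^2\chi$. The nonzero roots of $\chi(w_0,\cdot)$ are therefore symmetric under $\lambda\to1/\bar\lambda$. They all lie inside the circle, so there are none, and $\chi(w_0,\lambda)=\lambda^g$. Equation (\ref{real}) becomes $f_\bw^2\lambda=\kappa\lambda^g$. Hence $g=1$ and $|\kappa|=1$.

The constant term of (\ref{real}) gives $\chi=\lambda-f^2/\kappa$, and (\ref{chi}) then gives $f_\bw=\kappa f_w$. So $f$ depends only on $\xi_1=\xi(\nu_1)$, where $\nu_1^2=1/\kappa$. Equation (\ref{E}) integrates to $(df/d\xi_1)^2=f^4-2Cf^2+1$, and boundedness requires $C\ge1$. \emph{The only finite-gap solutions regular on the whole plane are therefore $f=\pm1$ and}
\begin{equation}
f=\pm\sqrt\beta\ {\rm sn}\Bigl(\frac{\xi_1-\delta}{\sqrt\beta},\,\beta\Bigr),\qquad
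0<\beta\le1,\quad\delta\in\bbR .
\end{equation}
These are the known four-cusp, oscillating ($\beta<1$) and six-segment ($\beta=1$) solutions \cite{SS09}.

Let us apply this to the theta-function solutions of \cite{SS} with a fixed curve of genus $g\ge2$. For each admissible $\nvec D\in\bbR^g+\pi i\mathbb{Z}^g$, the function $\tau=\theta(\nvec X+\nvec\Delta)$ must vanish somewhere. The argument $\nvec X$ sweeps the real plane through $\nvec D$ spanned by ${\rm Re}\,\nvec U$ and ${\rm Im}\,\nvec U$. These vectors are independent, because $\nvec U$ and $\nvec V=\overline{\nvec U}$ represent the canonical images of two different branch points. Let $\Pi$ be the projection along this plane onto $\bbR^{g-2}$.

A zero of $\tau$ without sign change is either a singular point of the theta divisor or a critical point of $\Pi$ on its smooth real part. For $g=2$ there are no points of either kind. For $g\ge3$ the singular locus has dimension $g-3$ \cite{ACGH}, so its real points project to a set of measure zero. The critical values have measure zero by Sard's theorem. By section~3, \emph{the surface has a non-null boundary for every $\nvec D$ if $g=2$, and for almost every $\nvec D$ if $g\ge3$.} This completes the proof of (B).

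\section{An example with a smooth spectral curve}

Null punctures are not special to degenerate curves. Let $\nu_j=e^{2\pi ij/3}$, so that $\xi_1+\xi_2+\xi_3=0$. Let $\wp,\zeta,\sigma_{\rm W}$ be the Weierstrass functions with $g_2=4/3$ and real $g_3>-8/27$, $g_3\ne8/27$. The elliptic version of (\ref{coth}) is
\begin{equation}\label{ell}
1/f=h:=\zeta(\xi_1)+\zeta(\xi_2)+\zeta(\xi_3),
\end{equation}
which is doubly periodic in $w$.

Write $\wp_j=\wp(\xi_j)$. The addition theorems \cite{WW} give $\wp'(\xi_j)=b-2h\wp_j$, with $b$ independent of $j$. The $\wp_j$ are then the roots of $4x^3-g_2x-g_3-(b-2hx)^2$. Their elementary symmetric functions are
\begin{equation}\label{sym}
S_1=h^2,\qquad S_2=hb-\tfrac13,\qquad S_3=\tfrac14(g_3+b^2).
\end{equation}
From $h_w=-\sum_j\nu_j\wp_j$ we obtain
\begin{equation}\label{hder}
h_wh_\bw=S_1^2-3S_2,\qquad h_{w\bw}=2h^3-3b,\qquad h_{ww}=-2hh_\bw .
\end{equation}
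The first two relations show that $h$ solves (\ref{E}), and hence so does $f$.

Put $\sigma=\prod_j\sigma_{\rm W}(\xi_j)$ and $\tau=h\sigma$. Both are real analytic. We have $\partial\bd\log\sigma=-h^2$ and $-2\partial^2\log\sigma=h_{ww}/h$, which give (\ref{tau}) with $c=c'=0$. On the real axis $\wp$ is at least the largest real root of $4x^3-\frac43x-g_3$. This root exceeds $1/3$, so
\begin{equation}
h^2=\wp_1+\wp_2+\wp_3>1 .
\end{equation}
Thus $\tau\ne0$ if no $\xi_j$ is a period. If exactly one is a period, say $\xi_1$, then $\tau=\sigma_{\rm W}'(\xi_1)\sigma_{\rm W}(\xi_2)\sigma_{\rm W}(\xi_3)\ne0$. So $\tau$ vanishes only on the triangular lattice where all three are periods, and it does not change sign.

To find the spectral curve, we substitute
\begin{equation}
\chi=\lambda^3+h_\bw\lambda^2+(h_\bw^2+h^2h_w)\lambda-h^2
\end{equation}
into (\ref{chi}), written for the solution $h$, whose potential is $T=-2h_\bw$. All terms cancel by (\ref{E}), the relation $h_{ww}=-2hh_\bw$ and its conjugate. By (\ref{dual}), $-\tilde\chi/(\lambda h^2)$ is a monic cubic solution for $f$ with the same $P$.

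The symmetry $w\to e^{2\pi i/3}w$ allows only the powers $\lambda^7,\lambda^4,\lambda$ in $P$. From (\ref{P}), the coefficient of $\lambda$ is $1$, and that of $\lambda^4$ is
\begin{equation*}
h^6-3h^2-h_w^3-h_\bw^3-\tfrac34h_{w\bw}^2 .
\end{equation*}
Since $-h_w^3-h_\bw^3=2S_1^3-9S_1S_2+27S_3$, equations (\ref{sym}) and (\ref{hder}) give
\begin{equation}
\mu^2=\lambda\Bigl(\lambda^6+\frac{27}{4}g_3\lambda^3+1\Bigr).
\end{equation}
This curve is smooth and has genus three. By section~3, \emph{all singular points of (\ref{ell}) are null punctures}, which proves (C). For $|g_3|<8/27$ six branch points lie on the unit circle, a case not covered in \cite{SS}. At $g_3=-8/27$ the solution reduces to (\ref{coth}). We make no claim about the image of $|w|\to\infty$ in the periodic case.

\section{Conclusions}

Soliton surfaces in $AdS_3$ without non-null boundaries exist exactly in odd genus. For every odd $g$ and every mean curvature, formula (\ref{main}) gives a family with $g$ free angles, generically bounded by $2g+4$ null segments. For $g\ge3$ the world-sheet has a puncture, where the surface passes analytically through a null geodesic. Without punctures, the only finite-gap solutions on the whole plane are those of genus zero and one.

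The null segments of (\ref{main}) lie on the four null lines of the four-cusp solution, as they already do for $g=1$. They therefore do not describe generic scattering kinematics, and we have not studied the regularized areas. We have also not classified the solutions with punctures. Uniqueness is proved only for three solitons. For odd $g\ge5$ there may be further solitons with several punctures, and for smooth curves of genus $g\ge4$ it remains to decide whether exceptional values of $\nvec D$ occur.

\end{document}
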